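# A short proof of Li's sphere theorems for the curvature operator of the second kind

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of X. Li's sharp sphere theorems under cone conditions on the curvature operator of the second kind, in every dimension and with the rigidity statements. The underlying Bochner identity is linear in the curvature, so it suffices to check it on $S^2\times\mathbb R^{n-2}$. Substituting the resulting estimate for 1-forms into the estimate for $p$-forms proves the homological sphere theorem and improves Li's constants for the individual Betti numbers.

## 1. Statements

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge3$, and $R_{ijij}$ is sectional curvature. The curvature operator of the second kind $\mathring R$ is the self-adjoint operator on trace-free symmetric endomorphisms given by
$$\langle \mathring RS,S\rangle=\sum R_{iklj}S_{ij}S_{kl},\qquad \langle S,T\rangle=\operatorname{tr}ST .$$
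Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues, where $N=(n-1)(n+2)/2$, and let $\bar\lambda$ be their mean. For $0\le t\le N$ put
$$\sigma(t)=\min\Big\{\sum w_a\lambda_a:\ 0\le w_a\le1,\ \sum w_a=t\Big\}.\tag{1}$$
This convex function equals $\lambda_1+\dots+\lambda_t$ at integers and is affine between them.

For $1\le\alpha<N$ and $\theta>-1$, Li's condition $\mathring R\in\mathcal C(\alpha,\theta)$ means that $\sigma(\alpha)\ge-\alpha\theta\bar\lambda$ everywhere. We call the condition *strict* if this inequality is strict everywhere. Set
$$\beta=\frac{n+2}{2},\qquad \Theta_{n,\alpha}=\frac1\alpha\Big(1-\frac{n}{n-2}\max(\alpha-n,0)\Big)>-1 .$$

Li's sphere theorem has three parts, according to the dimension.

**Theorem 1** ([Li, Theorems 1.6, 1.3, 1.5]).

**(A)** *Let $n\ge5$ and $\mathring R\in\mathcal C(\beta,\theta)$ with $-1<\theta<\frac2{n+2}$. Then $M$ is flat or a rational homology sphere, that is, $b_p(M)=0$ for $0<p<n$.*

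**(B)** *Let $n=3$ and $\mathring R\in\mathcal C(\alpha,\Theta_{3,\alpha})$. Then $M$ is diffeomorphic to a quotient of $S^3$, $S^2\times\mathbb R$ or $\mathbb R^3$ by a group of fixed-point-free isometries. If the condition is strict, $M$ is diffeomorphic to a spherical space form.*

**(C)** *Let $n=4$ and $\mathring R\in\mathcal C(\alpha,\Theta_{4,\alpha})$. Then, up to scaling, one of the following holds, and (b) holds if the condition is strict:*

- *(a) $M$ is flat;*
- *(b) $M$ is diffeomorphic to $S^4$ or $\mathbb{RP}^4$;*
- *(c) $\alpha\le4$ and the universal cover $\widetilde M$ is diffeomorphic to $S^3\times\mathbb R$;*
- *(d) $\alpha>4$ and $\widetilde M$ is isometric to $S^3\times\mathbb R$;*
- *(e) $\alpha=1$ or $\alpha\ge4$, and $M$ is isometric to $\mathbb{CP}^2$ with the Fubini–Study metric.*

The value $\alpha=1$ in (e) is missing from the statement in [Li], but it is necessary. On $\mathbb{CP}^2$ the eigenvalues are $-2$ (three times) and $4$ (six times) [BK], so $\lambda_1=-\bar\lambda$, while $\Theta_{4,1}=1$.

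Let $Q_p$ be the curvature term in the Weitzenböck formula $\Delta=\nabla^*\nabla+Q_p$ on $p$-forms. Our proof rests on the following pointwise estimate.

**Theorem 2.** *For every algebraic curvature tensor in dimension $n\ge3$ and every $1\le p\le n/2$,*
$$Q_p\ \ge\ \frac{2p(3n+2-5p)}{3(n+4)}\big(\sigma(\beta)+\beta\,\theta_{n,p}\,\bar\lambda\big),\qquad \theta_{n,p}=\frac{2(n-1)(p+2)}{(n+2)(3n+2-5p)} .$$

### Previous proofs

After Cao, Gursky and Tran [CGT] proved the positive case of Nishikawa's conjecture, Nienhaus, Petersen and Wink [NPW] proved (A) for $\theta=0$. They derived a Bochner identity by index computations and estimated it by weighting the eigenvalues.

Li's proof of (A) quotes that identity and the weight estimates. It adds a bound for sums of $p$ Ricci eigenvalues, proved by rearranging curvature terms in three parity cases [Li, Proposition 5.1]. His proof of (C) uses a separate isotropic curvature computation, the spectra of product metrics, the classification of irreducible manifolds with nonnegative isotropic curvature, and a separate theorem on Kähler manifolds.

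Two later papers are related. Li and Petersen [LP] absorb the Ricci and scalar terms of the identity in [NPW] into a shifted operator. Under a hypothesis on that operator they obtain vanishing theorems, a Ricci bound and, from 2-forms, positive isotropic curvature in dimension four. Cao and Li [CL] classify oriented four-manifolds under a condition weaker than $\lambda_1\ge-\bar\lambda$, and $\mathbb{CP}^2$ appears in their list. I know of no earlier proof of Theorem 1 simpler than the one in [Li].

### What is new

1. The identity of [NPW] is proved by checking one curvature tensor. The formula for the total weight follows by applying the identity to the round sphere.
2. The estimate for sums of Ricci eigenvalues is eliminated. The case $p=1$ of the Bochner estimate replaces it and gives better constants.
3. In dimension four, the same estimate gives the isotropic curvature bound, and convexity of $\sigma$ gives the rigidity for $\alpha\geq4$. Neither the classification theorem just mentioned nor Li's Kähler theorem is needed.

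The weighting argument in §2 is due to [NPW], and the test tensors in Lemma 5 are Li's. All the facts about $\mathring R$ used in the proofs are proved here. Part (A) needs only Hodge theory and the classical Weitzenböck formula. As in [Li], parts (B) and (C) also need classical Ricci flow theorems, which are stated in §3.

## 2. Proof of Theorem 2 and of part (A)

For an endomorphism $A$ of $\mathbb R^n$, let $D(A)$ be its extension to $\Lambda^p\mathbb R^n$ as a derivation. Let $L_{ij}$ be the infinitesimal rotation $e_i\mapsto e_j$, $e_j\mapsto-e_i$. The classical expression for the Weitzenböck term (see [P]) is
$$Q_p=-\sum_{i<j}\sum_{k<l}R_{ijkl}\,D(L_{ij})D(L_{kl}).$$
It commutes with the Hodge star, and $Q_1=\operatorname{Ric}$. On the unit sphere, $Q_p=p(n-p)$ and $\mathring R=\mathrm{id}$.

**Lemma 3** (the identity of [NPW]). *Let $S_a$ be an orthonormal eigenbasis of $\mathring R$. Then $\operatorname{scal}=n(n-1)\bar\lambda$ and*
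$$\frac32Q_p=\sum_a\lambda_aD(S_a)^2+\frac{n-2p}{n}D(\operatorname{Ric})+\frac{p^2}{n^2}\operatorname{scal}.\tag{2}$$

*Proof.* The sum is the image of $\mathring R=\sum\lambda_aS_a\otimes S_a$ under the linear map $S\otimes T\mapsto D(S)D(T)$. So both assertions are linear in $R$.

The curvature tensors $(e_1\wedge e_2)\otimes(e_1\wedge e_2)$, with $e_1,e_2$ ranging over orthonormal pairs, span all algebraic curvature tensors. Indeed, a curvature tensor orthogonal to all of them has zero sectional curvature and hence vanishes. We may therefore assume that $R$ is one of them, that is, the curvature tensor of $S^2\times\mathbb R^{n-2}$.

Then $\operatorname{scal}=2$, and $\operatorname{Ric}$ is the projection $P$ onto $\operatorname{span}(e_1,e_2)$. Also $\langle\mathring RS,S\rangle=2(S_{12}^2-S_{11}S_{22})$, which says that
$$\mathring R=\tfrac12(X\otimes X+Y\otimes Y-Z\otimes Z),\tag{3}$$
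where
$$X=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus0,\qquad Y=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus0,\qquad Z=P-\tfrac2nI .$$
Thus $\operatorname{tr}\mathring R=(n+2)/n$, which gives the first assertion.

Take a basis form $e_{i_1}\wedge\dots\wedge e_{i_p}$ containing exactly $k\in\{0,1,2\}$ of the vectors $e_1,e_2$. The operators $D(X)^2$, $D(Y)^2$ and $Q_p=-D(L_{12})^2$ fix it if $k=1$ and kill it otherwise. So each acts by $k(2-k)$. Moreover $D(P)$ acts by $k$, and $D(Z)$ by $k-2p/n$. Hence (2) reads
$$\frac32k(2-k)=k(2-k)-\frac12\Big(k-\frac{2p}n\Big)^2+\frac{n-2p}{n}\,k+\frac{2p^2}{n^2},$$
which follows by expanding the square. ∎

*Proof of Theorem 2.* For a unit $p$-form $\omega$, put $w_a=\frac{n}{p(n-p)}|D(S_a)\omega|^2$.

Each eigenvalue of $D(S_a)$ is a sum of $p$ eigenvalues of $S_a$. It therefore equals $\langle S_a,\Pi-\frac pnI\rangle$ for some orthogonal projection $\Pi$ of rank $p$. Since $|\Pi-\frac pnI|^2=p(n-p)/n$, Cauchy–Schwarz gives $w_a\le1$.

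Applying (2) to the unit sphere, for which every orthonormal basis is an eigenbasis, gives $\sum D(S_a)^2=p(n-p)(\frac32-\frac{n-1}n)$. That is, $\sum w_a=\beta$.

By (1), $\sum w_a\lambda_a\ge\sigma(\beta)$. So (2) yields
$$\frac{3n}2Q_p\ \ge\ p(n-p)\sigma(\beta)+(n-2p)D(\operatorname{Ric})+p^2(n-1)\bar\lambda.\tag{4}$$
For $p=1$, both $Q_1$ and $D(\operatorname{Ric})$ equal $\operatorname{Ric}$, and (4) becomes
$$\operatorname{Ric}\ge\frac{2(n-1)}{n+4}\big(\sigma(\beta)+\bar\lambda\big).$$
On $p$-forms, $D(\operatorname{Ric})$ is at least $p$ times this bound. Since $n-2p\ge0$, we may substitute into (4) and obtain
$$Q_p\ge\frac{2p}{3(n+4)}\Big((3n+2-5p)\,\sigma(\beta)+(n-1)(p+2)\,\bar\lambda\Big).\qquad∎$$

We record two elementary facts. First, every sectional curvature lies in $[\lambda_1,\lambda_N]$, because for $i\ne j$
$$R_{ijij}=\langle\mathring RT_{ij},T_{ij}\rangle,\qquad T_{ij}=(e_i\otimes e_j+e_j\otimes e_i)/\sqrt2.\tag{5}$$
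Second,
$$\text{if }\mathring R\in\mathcal C(\alpha,\theta),\text{ then }\bar\lambda>0\text{ wherever }R\ne0.\tag{6}$$
Indeed, $-\alpha\theta\bar\lambda\le\sigma(\alpha)\le\alpha\bar\lambda$, with equality on the right only if all $\lambda_a$ are equal. As $\theta>-1$, we get $\bar\lambda\ge0$. If $\bar\lambda=0$, then $\mathring R=0$, and $R=0$ by (5).

**Corollary 4.** *Let $1\le p\le n/2$. Put $\theta_*=\theta_{n,p}$, or $\theta_*=\frac{2(n-1)}{n+2}$ if $M$ is Einstein.*

1. *If $\mathring R\in\mathcal C(\beta,\theta_*)$, then harmonic forms of degrees $p$ and $n-p$ are parallel. They vanish if the inequality is strict at one point.*
2. *If $\mathring R\in\mathcal C(\beta,\theta)$ with $-1<\theta<\theta_*$, then $M$ is flat or $b_p=b_{n-p}=0$.*

*Proof.* We have $Q_p\ge c\,(\sigma(\beta)+\beta\theta_*\bar\lambda)$ with a constant $c>0$. This is Theorem 2 or, in the Einstein case, (4) with $D(\operatorname{Ric})=p(n-1)\bar\lambda$. The local Hodge star gives the same bound for $Q_{n-p}$. Harmonic forms satisfy $\int_M\big(|\nabla\omega|^2+\langle Q\omega,\omega\rangle\big)=0$, which proves the first statement. The second follows from the first and (6). ∎

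*Proof of (A).* The number $\theta_{n,p}$ increases with $p$, and $\theta_{n,1}=\frac2{n+2}$. Apply Corollary 4 to every $p\le n/2$. ∎

**Remark.** Corollary 4 also contains Li's Einstein theorem and Betti number theorem [Li, Theorems 1.8 and 1.7]. The latter has the constant $A_{n,p}=2(n-1)(np+n-p^2)/d$, where
$$d=2(n-1)(n-2p)(n-p+1)+(n-p)(n+2)(n-p+2).$$
Our constant is strictly larger whenever $p<n/2$, since
$$\theta_{n,p}-A_{n,p}=\frac{6(n-1)(n-p)(n-2p)^2}{(n+2)(3n+2-5p)\,d}.$$

## 3. Dimensions three and four

### Classical results used

All manifolds in the following list are closed. None of these results involves $\mathring R$.

- **(I)** A 3-manifold with $\operatorname{Ric}\ge0$ is diffeomorphic to one of the quotients in (B). If $\operatorname{Ric}>0$, it is diffeomorphic to a spherical space form [H1, H2].
- **(II)** A 4-manifold with positive isotropic curvature and finite fundamental group is diffeomorphic to $S^4$ or $\mathbb{RP}^4$ [H3, CZ, CTZ].
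- **(III)** If $\operatorname{Ric}\ge0$, then $\widetilde M=M_0\times\mathbb R^k$ isometrically, with $M_0$ compact [CG].
- **(IV)** In dimension four, Ricci flow preserves nonnegative isotropic curvature [H3]. At positive times, the set of frames with zero isotropic curvature is then invariant under parallel transport [BS, Proposition 8].
- **(V)** At each point of a Kähler surface, the mean holomorphic sectional curvature is $\operatorname{scal}/6$ [Be].
- **(VI)** A Kähler surface with $W^-=0$ is locally symmetric [D, Theorem 1]. This is needed only for $\alpha=1$.

Recall also that in dimension four $Q_2=\frac13\operatorname{scal}-2W^\pm$ on $\Lambda^\pm$, where the Weyl operators $W^\pm$ are trace-free. The unit forms in $\Lambda^+\cup\Lambda^-$ are the forms $\omega=(e_1\wedge e_2+e_3\wedge e_4)/\sqrt2$ for orthonormal frames $e_i$, and
$$\langle Q_2\omega,\omega\rangle=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}.\tag{7}$$
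So positive (nonnegative) isotropic curvature means exactly $Q_2>0$ ($Q_2\ge0$); see [MW].

### Consequences of convexity

Put
$$f(t)=\sigma(t)+\Big(1-\frac n{n-2}(t-n)\Big)\bar\lambda .$$
For $\alpha\ge n$, the condition $\mathring R\in\mathcal C(\alpha,\Theta_{n,\alpha})$ says that $f(\alpha)\ge0$. Since $f$ is convex and $f(N)=0$,
$$f(s)\ge\frac{N-s}{N-\alpha}f(\alpha)\qquad(0\le s\le\alpha<N).\tag{8}$$

**Lemma 5.** *Suppose $\mathring R\in\mathcal C(\alpha,\Theta_{n,\alpha})$.*

1. *We have $\sigma(\min(\alpha,n))\ge-\bar\lambda$ and $\operatorname{Ric}\ge0$. If the condition is strict, then $\operatorname{Ric}>0$.*
2. *If $n=4$, then $Q_2\ge\frac23f(3)\ge0$. Moreover $f(3)>0$ if the condition is strict, or if $1<\alpha<4$ and $R\neq0$.*
3. *If $n=4$, $\alpha\ge4$ and $f(s)\le0$ for some $s<\alpha$, then all sectional curvatures are at most $\operatorname{scal}/6$.*

*Proof.* 1. The first inequality is the hypothesis if $\alpha\le n$. Otherwise it follows from (8) with $s=n$.

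Let $e_1$ be any unit vector and $r=\operatorname{Ric}(e_1,e_1)$. The tensors
$$T=\sqrt{\tfrac n{n-1}}\,\big(e_1\otimes e_1-\tfrac1nI\big),\quad T_{12},\ \dots,\ T_{1n}$$
are orthonormal. The definition of $\mathring R$ gives $\langle\mathring RT,T\rangle=\frac{2r}{n-1}-\bar\lambda$. By (5), the values on the other $n-1$ tensors sum to $r$. The min–max principle now gives
$$\sigma(t)+\bar\lambda\le\frac{t+1}{n-1}\,r\tag{9}$$
for $t=1$ and $t=n$. By convexity, (9) holds for all $t\in[1,n]$. Take $t=\min(\alpha,n)$.

2\. Here $f(t)=\sigma(t)+(9-2t)\bar\lambda$, and Theorem 2 says that $Q_2\ge\frac23f(3)$. If $\alpha\le3$, then $\sigma(3)/3\ge\sigma(\alpha)/\alpha$, so $f(3)\ge3(1-1/\alpha)\bar\lambda$. If $\alpha\ge3$, the hypothesis reads $f(\alpha)\ge2\max(4-\alpha,0)\bar\lambda$, and then $f(3)\ge f(\alpha)$ by (8). Now use (6). In parts 1 and 2, a strict hypothesis makes the resulting bounds strict.

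3\. The convex function $f$ satisfies $f(s)\le0$, $f(\alpha)\ge0$ and $f(9)=0$, so it vanishes on $[s,9]$. Its final slope $\lambda_9-2\bar\lambda$ is therefore zero. Thus $\lambda_9=\operatorname{scal}/6$, and (5) applies. ∎

*Proof of (B), and of (C) in the strict case.* Part (B) follows from Lemma 5(1) and (I). In the strict case of (C), Lemma 5 gives $\operatorname{Ric}>0$ and $Q_2>0$. Myers' theorem and (II) then give (b). ∎

### Rigidity in (C)

Assume that $M$ is not flat. We have $\operatorname{Ric}\ge0$ and $Q_2\ge0$. Write $\widetilde M=M_0\times\mathbb R^k$ as in (III), so that $\dim M_0\ge2$.

**Case $\dim M_0=2$.** At a non-flat point, (3) shows that the eigenvalues of $\mathring R$ are $\bar\lambda\cdot(-3,0,\dots,0,6,6)$, with $\bar\lambda>0$ by (6). Then $\sigma=-3\bar\lambda$ on $[1,4]$, contradicting Lemma 5(1).

**Case $\dim M_0=3$.** Since $M_0$ is compact and simply connected, it is diffeomorphic to $S^3$ by (I). This gives (c) if $\alpha\le4$.

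If $\alpha>4$, apply (9) to the flat direction to get $f(4)\le0$. By Lemma 5(3), all sectional curvatures are at most $\operatorname{scal}/6$. The three sectional curvatures of any orthonormal frame of $M_0$ sum to $\operatorname{scal}/2$, so each equals $\operatorname{scal}/6$. Schur's lemma gives (d).

**Case $\dim M_0=4$ and $b_2(\widetilde M)=0$.** As in [MW], run the Ricci flow on $M$ for a short time. The scalar curvature becomes positive by the strong maximum principle. By (IV) and (7), $Q_2\ge0$ and its kernel in each of $\Lambda^\pm\widetilde M$ is a parallel subbundle.

This kernel has rank at most two, since $Q_2$ has trace $\operatorname{scal}>0$ on $\Lambda^\pm$. If it were nonzero, it or its orthogonal complement would be a parallel line bundle. The simply connected manifold $\widetilde M$ would then carry a nonzero parallel 2-form, contradicting $b_2=0$. Hence $Q_2>0$. Since $\widetilde M$ is compact, (II) gives (b).

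**Case $\dim M_0=4$ and $b_2(\widetilde M)>0$.** For a suitable orientation, $\widetilde M$ has a nonzero self-dual harmonic form $\omega$. It is parallel because $Q_2\ge0$, so $\widetilde M$ is Kähler and $Q_2\omega=0$. By Lemma 5(2), $f(3)=0$ everywhere, and $\alpha=1$ or $\alpha\ge4$.

Suppose $\alpha\ge4$. By Lemma 5(3) and (V), the holomorphic sectional curvature at each point never exceeds its mean. It is therefore pointwise constant, and constant by the Kähler version of Schur's lemma. So $\widetilde M=\mathbb{CP}^2$.

Suppose $\alpha=1$ (compare [CL]). Normalize $|\omega|=1$. Given a unit form $\eta\in\Lambda^-$, choose a frame in which $\omega$ and $\eta$ are $(e_1\wedge e_2\pm e_3\wedge e_4)/\sqrt2$. Put $S=\frac12\operatorname{diag}(1,1,-1,-1)$. By (7) and $Q_2\omega=0$,
$$\langle Q_2\eta,\eta\rangle=2(R_{1313}+R_{1414}+R_{2323}+R_{2424})=2\langle\mathring RS,S\rangle+6\bar\lambda\ \ge\ 4\bar\lambda=\tfrac13\operatorname{scal}.$$
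Thus the trace-free operator $W^-$ is nonpositive, hence zero. By (VI), $\widetilde M$ is a compact Hermitian symmetric space, so it is $\mathbb{CP}^2$ or $S^2\times S^2$. The latter has a parallel anti-self-dual form, which the last inequality excludes.

Finally, every diffeomorphism of $\mathbb{CP}^2$ has Lefschetz number $1$ or $3$, and so has a fixed point. Hence $M=\widetilde M$, which is (e). This completes the proof of Theorem 1. ∎
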